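# Minimax Rates for Estimating the Dimension of a Manifold under Unknown Gaussian Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many noisy observations are needed to find the intrinsic dimension of a manifold. Points are drawn from a closed manifold in $\mathbb R^m$ of bounded dimension $d$ and reach at least $\tau$, with density at least $1/(N\tau^d)$. They are observed with Gaussian noise whose covariance is unknown and at most $\sigma^2I$. Put $K=(\sigma/\tau)^2\log N$. For $N^{-1/10}\le\sigma/\tau\le N^{1/10}$, we prove that the sample complexity is $(mN^{1+K})^{\Theta(1)}$. Thus the dependence on $N$ is polynomial exactly when $\sigma=O(\tau/\sqrt{\log N})$, and is $\exp(\Theta(\log^2N))$ when $\sigma/\tau$ is a fixed constant, however small. The same rates hold for recovering the homotopy type, and for locating the manifold to within half its reach. The upper bound rests on a comparison of localized moment operators. The lower bound uses a curve on which no trigonometric polynomial can be very small.

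## 1 Introduction

Let $Y_1,\dots,Y_n$ be independent draws from a distribution $P$ on an unknown $d$-dimensional manifold $M\subset\mathbb R^m$. We observe
$$X_i=Y_i+\zeta_i,\qquad i=1,\dots,n,$$
where the $\zeta_i$ are independent centered Gaussian vectors, independent of the $Y_i$, with an unknown covariance $\Sigma$. The goal is to find $d$. Noise is the basic obstacle, since it can make the data look full-dimensional at the small scales where dimension is normally measured.

Kim, Rinaldo and Wasserman (2019) showed that without noise the minimax probability of error decays superexponentially in $n$. They asked for an analysis with noise, and expected the exponential rate of Koltchinskii (2000) to take over. An exponential rate says little until its exponent is known. We find the logarithm of that exponent up to constant factors, in terms of the noise level and the geometry.

Our class $\mathcal P$, defined in Section 2, consists of distributions on closed manifolds of dimension $d\le\bar d$ and reach at least $\tau$, with density at least $1/(N\tau^d)$. For a uniform distribution, $N$ bounds the normalized volume $\operatorname{vol}(M)/\tau^d$. The minimax risk and the sample complexity are
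$$R_n=\inf_{\hat d_n}\ \sup_{P\in\mathcal P,\ 0\preceq\Sigma\preceq\sigma^2I}\ \mathbb P\big(\hat d_n\ne d(P)\big),\qquad n^*=\min\{n:R_n\le1/4\}.$$

**Theorem 1.** *There are constants $c,C,N_0>0$, depending only on $\bar d\ge2$, with the following property. Let $m\ge3$, $N\ge N_0$ and $N^{-1/10}\le\sigma/\tau\le N^{1/10}$, and put*
$$K=(\sigma/\tau)^2\log N.$$
*Then $a_n\le R_n\le b_n$ for every $n$, where*
$$a_n=\frac12\exp\Big(-\frac{n}{N^{c(1+K)}}\Big),\qquad b_n=2\exp\Big(-\frac{n}{(mN^{1+K})^{C}}\Big).$$
*Moreover,*
$$(mN^{1+K})^{c}\le n^*\le(mN^{1+K})^{C}.$$
*The same bounds hold if the task is to find the homotopy type of $M$, or to find a set at Hausdorff distance less than $\tau/2$ from $M$.*

Some comments place the theorem in context.

- The upper bound holds for every $\sigma\ge0$. The lower bound holds even if $\Sigma=\sigma^2I$ is known, $d\in\{1,2\}$, $M$ is connected, and the density is also at most $\tau^{-d}$. So not knowing the covariance affects only the constants $c$ and $C$.

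- Balakrishnan et al. (2012), building on Niyogi, Smale and Weinberger (2008), found rates for homology inference when $\sigma\lesssim\tau/\sqrt m$. They also treated general known noise with $\tau$ held fixed. For nearly uniform densities, Fefferman et al. (2019) fit a manifold from polynomially many samples when $\sigma\lesssim\tau/\sqrt{\min(m,N^{1+d/2})}$. Theorem 1 shows that the true limit for polynomial dependence on $N$ is $\tau/\sqrt{\log N}$, whatever the ambient dimension.

- The closest upper bound for large noise is due to Fefferman et al. (2023). They assume isotropic noise, a uniform density, and a manifold lying on the boundary of its convex hull in a quantitative sense. Their sample size for accuracy $\epsilon$ contains the factor $\exp\{(\sigma\log N/(\epsilon\tau))^2\}$. We need none of these three assumptions, and we show that the squared logarithm is necessary for our class. Genovese et al. (2012) and Capitao-Miniconi, Gassiat and Lehéricy (2023) study a different limit, in which the class is fixed and the Hausdorff error tends to zero.

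- The threshold is the manifold analogue of the $\sqrt{\log k}$ separation threshold of Regev and Vijayaraghavan (2017) for mixtures of $k$ Gaussians. Their lower bound at that threshold uses dimension of order $\log k$. Our bound $a_n$ holds already in $\mathbb R^3$, using a density that is far from uniform. Theorem 15 shows that the threshold is the same for uniform densities once $m\ge\log N$.

Section 2 defines the model. Section 3 gives the upper bound and Section 4 the lower bound. Section 5 treats uniform densities. The proofs are in the appendices.

## 2 Definitions and Regularity Conditions

### 2.1 Notation and Basic Definitions

We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for a closed ball, and $d_H$ for Hausdorff distance. A $\delta$-net of a set is a subset that comes within $\delta$ of each of its points. The centered Gaussian law with covariance $\Sigma$ is $\Phi_\Sigma$, and $Z$ is a standard Gaussian vector. We put $\ell=\log N$.

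Constants $c,C>0$ depend only on $\bar d$ and may change from line to line, while numbered constants are fixed. We always assume that $N\ge N_0(\bar d)$ is large, so constant factors can be absorbed into $N^C$.

The *reach* of $M$ is the largest $r$ such that every point at distance less than $r$ from $M$ has a unique nearest point in $M$. The nearest point map is continuous on that neighborhood. A closed submanifold has reach at least $\tau$ if and only if
$$2\tau\operatorname{dist}(x'-x,T_xM)\le|x'-x|^2\qquad\text{for all }x,x'\in M. \tag{2.1}$$
These facts are Theorems 4.8 and 4.18 of Federer (1959). Inequality (2.1) is automatic when $|x'-x|\ge2\tau$.

### 2.2 Minimax Theory

Let $\mathrm{TV}(Q_1,Q_2)=\sup_A|Q_1(A)-Q_2(A)|$. Suppose that $\bar Q_1$ and $\bar Q_2$ are mixtures of laws of the whole sample, under dimensions $1$ and $2$ respectively. Le Cam's lemma (Yu, 1997) gives $R_n\ge\frac12(1-\mathrm{TV}(\bar Q_1,\bar Q_2))$. In particular, if $Q_1,Q_2$ are laws of one observation under the two dimensions, then
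$$R_n\ge\tfrac12\big(1-\mathrm{TV}(Q_1,Q_2)\big)^n. \tag{2.2}$$

We also use two consequences of the Cauchy–Schwarz inequality:
$$\Big|\int g\,d(Q_1-Q_2)\Big|^2\le2\,\mathrm{TV}(Q_1,Q_2)\int g^2\,d(Q_1+Q_2), \tag{2.3}$$
$$\mathbb P(Z\in A)^2\le e^{|u|^2}\,\mathbb P(u+Z\in A). \tag{2.4}$$

### 2.3 Regularity Conditions

**Definition 1.** The class $\mathcal P$ consists of the distributions $P$ such that:

1. $P$ is supported on a compact $C^2$ submanifold $M\subset B(0,N\tau)\subset\mathbb R^m$ without boundary, of dimension $d(P)=d\in\{1,\dots,\bar d\}$;
2. $M$ has reach at least $\tau$;
3. $P$ has a density at least $1/(N\tau^d)$ with respect to volume on $M$.

This is essentially the model of Balakrishnan et al. (2012). Kim, Rinaldo and Wasserman (2019) bound the density from above instead, and allow a boundary. The upper bound uses the geometry only through the next two lemmas.

**Lemma 2.** *Let $P\in\mathcal P$. Then $P(B(x,r))\ge c(r/\tau)^{\bar d}/N$ for $x\in M$ and $r\le\tau/2$. For every $\delta>0$, $M$ has a $\delta$-net of at most $CN\max(1,\tau/\delta)^{\bar d}$ points.*

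**Lemma 3.** *Two closed submanifolds of reach at least $\tau$, at Hausdorff distance less than $\tau$, are homotopy equivalent and have the same dimension.*

Both are proved in Appendix A.

## 3 Upper Bound

In this section we choose the unit of length so that $8(\sigma^2+\tau^2/\ell)=1$. Then
$$\sigma^2\le1/8,\qquad\tau\le\sqrt\ell,\qquad\ell^2/\tau^2=8(1+K)\ell. \tag{3.1}$$
The proofs for this section are in Appendix B.

### 3.1 Comparing Two Noisy Distributions

We want to show that if two noisy distributions are close, then so are their manifolds. To detect mass near a point, it is natural to integrate a radial bump. Direct deconvolution of such a bump requires knowing $\Sigma$, and its cost grows rapidly with $m$. We use instead that both manifolds have small covering numbers.

**Definition 2.** A compact set is *thin* if for every $0<\delta\le1$ it has a $\delta$-net of at most $N^2\delta^{-\bar d}$ points. Probability measures $\mu_1,\mu_2$ on $\mathbb R^k$, with $k\le m$, form an *$\epsilon$-pair* if:

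1. $\mu_i=P_i*\Phi_{\Delta_i}$, where $P_1,P_2$ are supported on a common thin set $S$;
2. $\Delta_1,\Delta_2$ are diagonal, $0\preceq\Delta_i\preceq I/8$, and $\Delta_1\Delta_2=0$;
3. $\mathrm{TV}(\mu_1*\Phi_I,\mu_2*\Phi_I)\le\epsilon$.

The matrices $\Delta_i$ will be the negative and positive parts of the difference of two noise covariances. An $\epsilon$-pair remains one after swapping the measures, translating both, or deleting coordinates.

**Lemma 4.** *(a) If $S$ is thin, then for every $x$,*
$$\mathbb E\sup_{y\in S}\big(\langle Z,y-x\rangle-\tfrac14|y-x|^2\big)_+\le C_1\ell.$$
*(b) For an $\epsilon$-pair with $\epsilon\le m^{-2}$, we have $\operatorname{tr}\Delta_i\le C\ell$.*

We localize near the origin with a window adapted to $S$:
$$\mathcal C=\{z:\langle z,y\rangle\le2C_1\ell+\tfrac14|y|^2\text{ for all }y\in S\},\qquad w(u)=\mathbb P(u+Z\in\mathcal C).$$
Put $\gamma=1/32$. In the Hilbert space of square-summable sequences indexed by multi-indices $\alpha\in\mathbb N^k$, define
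$$e_u=\big(\gamma^{|\alpha|/2}u^\alpha/\sqrt{\alpha!}\big)_\alpha,\qquad T_i=\int w(u)\,e_u\otimes e_u\,d\mu_i(u).$$
Then $\langle e_u,e_{u'}\rangle=e^{\gamma\langle u,u'\rangle}$, and the operator $T_i$ records all moments of $w\,d\mu_i$. Moment tensors are a standard tool for finite Gaussian mixtures; see Doss et al. (2023).

**Lemma 5.** *For an $\epsilon$-pair with $\epsilon\le m^{-2}$:*

*(a) $w(u)\ge\frac14e^{-|u|^2}$ for all $u$;*

*(b) $\int w(u+\xi)\,e^{|u|^2/16}\,d\mu_i(u)\le N^Ce^{|\xi|^2}$ for all $\xi$;*

*(c) the Hilbert–Schmidt norm satisfies $\|T_1-T_2\|_{\rm HS}\le N^C\epsilon^{1/4}$.*

Radial functions are controlled by the trace norm $\|\cdot\|_{\rm tr}$. To pass to that norm we show that $T_i$ is close to an operator of low rank. This needs more than a bound on the trace of $\Delta_i$. The next lemma supplies it by counting polynomials that vanish on a net of $S$. Diakonikolas and Kane (2020) used spaces of nearly vanishing polynomials in a related way.

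**Lemma 6.** *For an $\epsilon$-pair with $\epsilon\le(mN)^{-C}$, the $k$-th largest eigenvalue of $\Delta_i$ is at most $C(\ell/k)^{1+1/\bar d}$, for every $k$.*

**Lemma 7.** *For an $\epsilon$-pair with $\epsilon\le(mN)^{-C}$, we have $\|T_1-T_2\|_{\rm tr}\le N^C\epsilon^{c}$.*

It follows that the two measures have nearly the same heavy balls, even at radii far below the noise level.

**Proposition 8.** *Let $b\ge1$, $0<r\le\sqrt\ell$ and $\epsilon\le m^{-C}\exp(-Cb^2\ell^2/r^2)$. For every $\epsilon$-pair and every $x$,*
$$\mu_1(B(x,r))\ge N^{-b}\quad\Longrightarrow\quad\mu_2(B(x,3r))\ge N^{-6b}.$$

Now write $Q(P,\Sigma)=P*\Phi_{\Sigma+I/2}$, and let $\mathcal Q$ be the family of these laws for $P\in\mathcal P$ and $0\preceq\Sigma\preceq\sigma^2I$.

**Proposition 9.** *Let $\epsilon_0=(mN^{1+K})^{-C}$ with $C$ large enough. If $Q(P_1,\Sigma_1)$ and $Q(P_2,\Sigma_2)$ in $\mathcal Q$ are within total variation distance $\epsilon_0$, then their manifolds satisfy $d_H(M_1,M_2)<\tau/2$.*

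### 3.2 Dimension Estimator and Minimax Upper Bound

We use the minimum distance method of Yatracos (1985). Let $Q_1,\dots,Q_H$ be a maximal subset of $\mathcal Q$ with mutual total variation distances greater than $\epsilon_0/5$, and let $q_1,\dots,q_H$ be the densities. Let $\mathcal A$ be the family of sets $\{q_a>q_b\}$. Put
$$\hat Q(A)=\frac1n\sum_{i=1}^n\Phi_{I/2}(A-X_i),\qquad\hat a=\operatorname*{arg\,min}_a\ \max_{A\in\mathcal A}|Q_a(A)-\hat Q(A)|.$$
Let $\hat M$ be the manifold underlying $Q_{\hat a}$, and set $\hat d_n=\dim\hat M$.

**Proposition 10.** *For every $\sigma\ge0$, $P\in\mathcal P$ and $0\preceq\Sigma\preceq\sigma^2I$, we have $d_H(\hat M,M)<\tau/2$ with probability at least $1-b_n$. On that event $\hat M$ is homotopy equivalent to $M$, and $\hat d_n=d(P)$.*

## 4 Lower Bound

From now on we take $\tau=1$ and $\Sigma=\sigma^2I$. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We build a curve and a surface whose distributions agree at all low frequencies. The noise then hides the remaining frequencies. The proofs for this section are in Appendix C.

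**Lemma 11.** *Let $\iota:\mathbb T^p\to\mathbb R^m$ have trigonometric polynomials as coordinates. Suppose that $|\operatorname{Im}\iota(\theta+is)|\le B$ for all real $\theta$ and all $s\in[-\beta,\beta]^p$. Let $\nu_1,\nu_2$ be probability measures on $\mathbb T^p$ whose Fourier coefficients agree at every $a\in\mathbb Z^p$ with $\|a\|_1\le\Lambda$. Then*
$$\mathrm{TV}\big(\iota_*\nu_1*\Phi_{\sigma^2I},\ \iota_*\nu_2*\Phi_{\sigma^2I}\big)\le2\Big(1+\frac4\beta\Big)^p\exp\Big(\frac{B^2}{2\sigma^2}-\frac{\beta\Lambda}2\Big).$$

Our surface distribution puts most of its mass next to a curve and spreads a fraction $N^{-1/4}$ over the whole surface. We imitate it by reweighting the curve. This would be impossible if a nonnegative polynomial of low degree vanished on the curve. We therefore need a curve on which no polynomial is very small. The next lemma is a quantitative relative of the smooth non-pluripolar curve of Diederich and Fornæss (1982).

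**Lemma 12.** *There is an absolute constant $C_0\ge2$ with the following property. For every $k\ge1$ there is a real trigonometric polynomial $\varphi$ with $|\varphi|,|\varphi'|,|\varphi''|\le1/2$ such that*
$$\sup_{\mathbb T^2}|g|\le C_0^k\,\frac1{2\pi}\int_{\mathbb T}|g(t,\varphi(t))|\,dt$$
*for every trigonometric polynomial $g$ of degree at most $k$ in each variable.*

By duality, as in the moment matching method of Lepski, Nemirovski and Spokoiny (1999), this lets us match frequencies up to $k\asymp\log N$. Gaussian noise damps higher frequencies by $\exp(-c\sigma^2k^2)$, which explains the squared logarithm.

**Proposition 13.** *Under the assumptions of Theorem 1 there are $P_1,P_2\in\mathcal P$, supported on a connected curve and a connected surface in $\mathbb R^3\subset\mathbb R^m$ and with densities at most $1$, such that*
$$\mathrm{TV}(P_1*\Phi_{\sigma^2I},P_2*\Phi_{\sigma^2I})\le\tfrac12N^{-c(1+K)}.$$

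The dependence on the ambient dimension comes from a standard second moment argument.

**Proposition 14.** *If $m\ge3$ and $n\le\sigma^4m/50$, then $R_n>1/4$.*

Theorem 1 follows from Propositions 10, 13 and 14, as shown at the end of Appendix C.

## 5 Lower Bound for Uniform Distributions

The surface in Proposition 13 has a strongly varying density. When the ambient dimension is at least logarithmic, geometry alone forces the same threshold.

**Theorem 15.** *Let $\sigma\le\tau$, $m\ge\log N$ and $K\ge C$. There are a connected curve and a connected surface whose uniform distributions $P_1,P_2$ belong to $\mathcal P$ and satisfy*
$$\mathrm{TV}(P_1*\Phi_{\sigma^2I},P_2*\Phi_{\sigma^2I})\le N^{-cK/\log^2K}.$$
*Telling them apart with error at most $1/4$ requires at least $\frac12N^{cK/\log^2K}$ observations.*

The exponent tends to infinity with $K$. So for uniform distributions, too, the sample complexity is superpolynomial in $N$ as soon as $K\to\infty$. The two manifolds are subgroups of a flat torus. They are chosen by the classical averaging argument for good lattice points (Korobov, 1959). The proof is in Appendix D.

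## 6 Conclusion

For the noise levels in Theorem 1, the sample complexity of dimension estimation satisfies
$$\log n^*\asymp\log m+\log N+\frac{\sigma^2}{\tau^2}\log^2N.$$
On this scale, finding the single integer $d$ is as hard as recovering the homotopy type or locating the whole manifold. Knowing the noise covariance does not help.

Several questions remain. We have not found the constants in the exponent or their dependence on $\bar d$. For uniform densities, the exponents in Theorems 1 and 15 differ by a factor $\log^2K$. Finally, our estimator uses the bounds $\tau,N,\sigma$ and is not computationally efficient. It would be valuable to attain the same rate in time polynomial in the sample size.

## A Proofs for Section 2

**Proof of Lemma 2.** By Lemma 5.3 of Niyogi, Smale and Weinberger (2008), the volume of $M\cap B(x,r)$ is at least $(1-r^2/4\tau^2)^{d/2}$ times that of a $d$-dimensional Euclidean ball of radius $r$. This gives the first claim. For $\delta\le\tau$, a maximal subset of $M$ with mutual distances greater than $\delta$ is a $\delta$-net. The balls of radius $\delta/2$ around its points are disjoint, so the first claim bounds its size. For $\delta>\tau$, use a $\tau$-net. ∎

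**Proof of Lemma 3.** Let $\rho=d_H(M_1,M_2)<\tau$, and let $\pi_i$ be the nearest point map of $M_i$. For $x\in M_1$ we have $|x-\pi_1\pi_2x|\le2\rho$. The segment joining these two points of $M_1$ therefore stays within $\rho$ of $M_1$. Applying $\pi_1$ to it gives a homotopy from the identity of $M_1$ to $\pi_1\pi_2$. The same holds with the indices exchanged. The dimension of a closed manifold is the top degree of its nonzero homology with $\mathbb Z/2$ coefficients, so it is a homotopy invariant. ∎

## B Proofs for Section 3

We write a draw from $\mu_i$ as $Y+G$, with $Y\sim P_i$ and $G\sim\Phi_{\Delta_i}$ independent.

**Proof of Lemma 4.** (a) Translate so that $x=0$. Let $y_1,\dots,y_J$ be a $1$-net of $S$, with $J\le N^2$. If $|y-y_j|\le1$, then $|y|^2\ge|y_j|^2/2-1$, so
$$\langle Z,y\rangle-\tfrac14|y|^2\le V_j+\tfrac14+\langle Z,y-y_j\rangle,\qquad V_j=\langle Z,y_j\rangle-\tfrac18|y_j|^2.$$
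Since $\mathbb Ee^{V_j/4}=1$, we have $\mathbb E\max_j(V_j)_+\le4\log(J+1)$. The vectors $y-y_j$ of length at most $1$ include $0$ and are covered by $N^4\delta^{-\bar d}$ balls of radius $\delta$. Dudley's entropy bound shows that the supremum of $\langle Z,\cdot\rangle$ over them has mean at most $C\sqrt\ell$.

(b) Take $i=2$ and delete the coordinates where $\Delta_2$ vanishes, so that $\Delta_1=0$. Let $g(x)=\operatorname{dist}(x,S)^2$. Under $\mu_1*\Phi_I$, the mean of $g$ is at most $\mathbb E|Z|^2=k$.

A draw from $\mu_2*\Phi_I$ is $Y+W$ with $W\sim\Phi_{I+\Delta_2}$, and
$$g(Y+W)=|W|^2-\sup_{y\in S}\big(2\langle W,y-Y\rangle-|y-Y|^2\big).$$
The supremum is convex in $W$, and $I+\Delta_2\preceq4I$. By Jensen's inequality, replacing $W$ by $2Z$ can only increase its mean. By (a), that mean is at most $4C_1\ell$. Thus $g$ has mean at least $k+\operatorname{tr}\Delta_2-4C_1\ell$ under $\mu_2*\Phi_I$.

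Under both laws $g^2$ has mean at most $Cm^2$. By (2.3), the two means of $g$ differ by at most $Cm\sqrt\epsilon\le C$. ∎

**Proof of Lemma 5.** (a) Lemma 4(a) and Markov's inequality give $w(0)\ge1/2$. Apply (2.4).

(b) Let $y\in S$ and let $v$ be any vector. If $y+v+Z\in\mathcal C$, then
$$\langle Z,y\rangle\le2C_1\ell-\tfrac34|y|^2-\langle v,y\rangle\le2C_1\ell-\tfrac12|y|^2+|v|^2.$$
Markov's inequality for $e^{-\langle Z,y\rangle/2}$ gives
$$w(y+v)\le N^{C_1}\exp\big(-\tfrac18|y|^2+\tfrac12|v|^2\big).$$
Take $y=Y$ and $v=G+\xi$, and use $|Y+G|^2/16\le(|Y|^2+|G|^2)/8$. The integral in (b) is then at most $N^{C_1}e^{|\xi|^2}\,\mathbb Ee^{2|G|^2}$. Since $\Delta_i\preceq I/8$, Lemma 4(b) gives
$$\mathbb Ee^{2|G|^2}=\det(I-4\Delta_i)^{-1/2}\le e^{4\operatorname{tr}\Delta_i}\le N^C.$$
In particular, $T_i$ is of trace class.

(c) Let $h_\xi(x)=1_{\mathcal C}(x-\xi)\,e^{\langle\xi,x\rangle-|\xi|^2/2}$. Shifting the Gaussian mean gives
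$$\mathbb Eh_\xi(u+Z)=w(u)e^{\langle\xi,u\rangle},\qquad\mathbb Eh_\xi(u+Z)^2=w(u+\xi)e^{2\langle\xi,u\rangle+|\xi|^2}.$$
We have $2\langle\xi,u\rangle\le|u|^2/16+16|\xi|^2$. By (b), the mean of $h_\xi^2$ under $\mu_i*\Phi_I$ is at most $N^Ce^{18|\xi|^2}$. Put $\mu=\mu_1-\mu_2$. Then (2.3) yields
$$\Big|\int w(u)e^{\langle\xi,u\rangle}d\mu(u)\Big|\le N^C\sqrt\epsilon\,e^{9|\xi|^2}.$$
Use this with $\xi=2\gamma u'$ in the identity
$$\|T_1-T_2\|_{\rm HS}^2=\iint w(u)w(u')e^{2\gamma\langle u,u'\rangle}\,d\mu(u)\,d\mu(u').$$
Since $36\gamma^2\le1/16$, part (b) bounds the remaining integral over $u'$. The result is at most $N^C\sqrt\epsilon$. ∎

**Proof of Lemma 6.** Take $i=2$, and let $s^2>0$ be the $k$-th largest eigenvalue. Keep only the coordinates of the $k$ largest eigenvalues. Then $\Delta_1=0$ and $\Delta_2\succeq s^2I$ on $\mathbb R^k$. Since $S$ is thin, some unit ball has $P_2$-mass at least $N^{-2}$. Translate its center to the origin.

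Let $j\ge1$, and let $D=\binom{k+j-1}{j}$ be the number of multi-indices with $|\alpha|=j$. Suppose that $D\ge2N^2$, and put $\delta=(2N^2/D)^{1/\bar d}$. Choose a $\delta$-net of $S$ with at most $D/2$ points. Let $V$ be the space of sequences supported on $\{|\alpha|=j\}$ that are orthogonal to $e_{y'}$ for every net point $y'$. Then $D/2\le\dim V\le D$. Let $\Pi$ be the orthogonal projection onto $V$.

If $y\in S$ is within $\delta$ of the net point $y'$, then
$$\|\Pi e_y\|^2\le\operatorname{dist}(e_y,\mathbb Re_{y'})^2=\|e_y\|^2\big(1-e^{-\gamma|y-y'|^2}\big)\le\delta^2\|e_y\|^2.$$
Lemma 5(b) therefore gives $\operatorname{tr}(\Pi T_1)\le N^CD^{-2/\bar d}$.

Next let $v\in V$ be a unit vector. The function $f(u)=\langle v,e_u\rangle$ is a homogeneous polynomial of degree $j$. Suppose that $G'$ has independent centered Gaussian coordinates with variances at least $s^2/2$. Keeping only the terms of degree $j$ in the Hermite expansion gives
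$$\mathbb Ef(y+G')^2\ge(\gamma s^2/2)^j\qquad\text{for every }y.$$
For $|y|\le1$, Lemma 5(a) gives $w(y+G)\ge\frac14e^{-2-2|G|^2}$. Multiplying the law of $G$ by $e^{-2|G|^2}$ produces a multiple of the law of such a $G'$. Its total mass is $\det(I+4\Delta_2)^{-1/2}\ge N^{-C}$, by Lemma 4(b). Hence $\langle v,T_2v\rangle\ge N^{-C}(\gamma s^2/2)^j$. Summing over an orthonormal basis of $V$ gives
$$\operatorname{tr}(\Pi T_2)\ge N^{-C}D(\gamma s^2/2)^j.$$

By Lemma 5(c), the two traces differ by at most $N^C\sqrt D\,\epsilon^{1/4}$. If $\epsilon\le D^{-6}$, we conclude that
$$D(\gamma s^2/2)^j\le N^{C_2}D^{-2/\bar d}, \tag{B.1}$$
where $C_2\ge3$ does not depend on $j$ or $k$.

Let $j_0=\lceil C_2\bar d\,\ell\rceil$. If $k<ej_0$, the lemma follows from $s^2\le1/8$. Otherwise take the least $j$ with $D\ge N^{C_2\bar d}$. Since $D\ge(k/j)^j$ for all $j$, we have $j\le j_0$. Raising $j$ by one multiplies $D$ by at most $k$, so $D\le mN^{C_2\bar d}$, and the hypothesis gives $\epsilon\le D^{-6}$. Now (B.1) yields
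$$\gamma s^2/2\le D^{-(1+1/\bar d)/j}\le(j_0/k)^{1+1/\bar d}.\qquad∎$$

**Proof of Lemma 7.** Put $\bar e_u=e_u/\|e_u\|$. Then $\langle\bar e_u,\bar e_{u'}\rangle=e^{-\gamma|u-u'|^2/2}$, so $\|\bar e_u-\bar e_{u'}\|\le|u-u'|$. These vectors span a dense subspace, and their inner products are translation invariant. For each $y$ there is thus a unitary map $U_y$ with $U_y\bar e_u=\bar e_{u+y}$.

Fix $i$, and let $\lambda_1,\lambda_2,\dots$ be the diagonal entries of $2\gamma\Delta_i$. Put $p=(2\bar d+1)/(2\bar d+2)$, so that $p<1<p(1+1/\bar d)$. Each $\lambda_l^p$ is at most $1/2$, and Lemma 6 gives $\sum_l\lambda_l^p\le C\ell$. Therefore
$$\sum_\alpha(\lambda^\alpha)^p=\prod_l(1-\lambda_l^p)^{-1}\le N^C.$$
The formula for Gaussian moments gives $\mathbb E(\bar e_G)_\alpha^2\le\mathbb E(e_G)_\alpha^2\le\lambda^\alpha$.

For $0<\delta\le1$, let $V_i$ be the span of the coordinates with $(\lambda^\alpha)^{1-p}\ge\delta^2$. The last two bounds give
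$$\dim V_i\le N^C\delta^{-C},\qquad\mathbb E\operatorname{dist}(\bar e_G,V_i)^2\le N^C\delta^2.$$
Let $V$ be the sum of the spaces $U_yV_i$, over $i=1,2$ and over $y$ in a $\delta$-net of $S$ of size at most $N^2\delta^{-\bar d}$. Then
$$\dim V\le N^C\delta^{-C},\qquad\int\operatorname{dist}(\bar e_u,V)^2d\mu_i(u)\le N^C\delta^2.$$

Let $\Pi$ be the orthogonal projection onto $V$. We have $\|e_u\|^4=e^{|u|^2/16}$ and $w\le1$. The Cauchy–Schwarz inequality and Lemma 5(b) give
$$\|(I-\Pi)T_i\|_{\rm tr}\le\int w(u)\|e_u\|^2\operatorname{dist}(\bar e_u,V)\,d\mu_i(u)\le N^C\delta.$$
Lemma 5(c) gives
$$\|\Pi(T_1-T_2)\|_{\rm tr}\le\sqrt{\dim V}\,\|T_1-T_2\|_{\rm HS}\le N^C\delta^{-C}\epsilon^{1/4}.$$
Add these bounds and take $\delta$ to be a small power of $\epsilon$. ∎

**Proof of Proposition 8.** Translate so that $x=0$. Let $\kappa=\lceil3b\ell\rceil$ and
$$\psi(u)=\Big(\frac{\sin(|u|/r)}{|u|/r}\Big)^{2\kappa}.$$
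Then $\psi(u)=\mathbb E\cos(W|u|)$, where $W$ is a sum of $2\kappa$ independent uniform variables on $[-1/r,1/r]$. Thus $\psi(u)=\sum_jc_j|u|^{2j}$ with $|c_j|\le(2\kappa/r)^{2j}/(2j)!$.

Let $A$ be the diagonal operator that multiplies the coordinates with $|\alpha|=j$ by $c_jj!/\gamma^j$. Then $\psi(u)=\langle e_u,Ae_u\rangle$. Since $(2j)!\ge(j!)^2$, its operator norm is at most $\exp(128\kappa^2/r^2)$. By Lemma 7,
$$\Big|\int w\psi\,d(\mu_1-\mu_2)\Big|=|\operatorname{tr}A(T_1-T_2)|\le e^{128\kappa^2/r^2}N^C\epsilon^c\le e^{-2\kappa}.$$
Here we used the hypothesis on $\epsilon$ together with $\ell\le\ell^2/r^2$.

On $B(0,r)$ we have $\psi\ge e^{-\kappa}$ and, by Lemma 5(a), $w\ge1/(4N)$. Outside $B(0,3r)$ we have $\psi\le e^{-2\kappa}$. Everywhere $0\le w\psi\le1$. Hence
$$\mu_2(B(0,3r))\ge\tfrac14e^{-\kappa}N^{-b-1}-2e^{-2\kappa}\ge N^{-6b}.\qquad∎$$

**Proof of Proposition 9.** Rotate so that $\Sigma_2-\Sigma_1$ is diagonal. Write it as $\Delta_2-\Delta_1$, with $0\preceq\Delta_i\preceq\sigma^2I$ and $\Delta_1\Delta_2=0$. Convolve both laws with the centered Gaussian of covariance $I/2-\Sigma_1+\Delta_1$. This turns $Q(P_i,\Sigma_i)$ into $P_i*\Phi_{I+\Delta_i}$ and does not increase their distance. By Lemma 2 and (3.1), the set $M_1\cup M_2$ is thin. So the measures $\mu_i=P_i*\Phi_{\Delta_i}$ form an $\epsilon_0$-pair.

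Put $r=\tau/50$. By Lemma 2, $P_i(B(x,r))\ge N^{-2}$ for $x\in M_i$. We will apply Proposition 8 with radii between $r$ and $4r$ and with $b\le20024$. By (3.1), this is allowed when the constant in $\epsilon_0$ is large enough.

*Step 1: $\Phi_{\Delta_i}(B(0,3r))\ge N^{-12}$.* Take $i=2$ and assume $\Delta_2\ne0$. Keep only the coordinates where $\Delta_2$ is nonzero. There $\Delta_1=0$, so the image of $\mu_1$ gives mass at least $N^{-2}$ to some ball of radius $r$. By Proposition 8, the image of $\mu_2$ gives mass at least $N^{-12}$ to a ball of radius $3r$. Among balls of a given radius, a centered Gaussian gives the most mass to the centered one (Anderson's inequality). The claim follows.

*Step 2: $\Delta_i\preceq r^2I/(200\ell)$.* Suppose instead that $\Delta_2$ has an eigenvalue $s^2>r^2/(200\ell)$. Keep only that coordinate, and let $x$ be the largest point of the image of $M_1$. On this line,
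$$\mu_1([x-r,x+r])\ge N^{-2},\qquad\mu_1((x,\infty))=0.$$
Proposition 8 gives $\mu_2([x-3r,x+3r])\ge N^{-12}$. Now $\mu_2$ is a mixture of Gaussians of variance $s^2$. By (2.4) and Jensen's inequality,
$$\mu_2([x+7r,x+13r])\ge N^{-24}e^{-100r^2/s^2}\ge N^{-20024}.$$
Proposition 8, with the measures swapped, gives $\mu_1([x+r,x+19r])>0$. This is a contradiction. The case $i=1$ is symmetric.

*Step 3.* Return to $\mathbb R^m$, and let $x\in M_1$. Step 1 gives $\mu_1(B(x,4r))\ge N^{-14}$, so $\mu_2(B(x,12r))\ge N^{-84}$.

Suppose that $\operatorname{dist}(x,M_2)\ge13r$. A draw $Y+G$ from $\mu_2$ can then lie in $B(x,12r)$ only if the component of $G$ in the direction $x-Y$ is at least $r$. By Step 2, this has probability at most $N^{-100}$, a contradiction. By symmetry, $d_H(M_1,M_2)\le13r<\tau/2$. ∎

**Proof of Proposition 10.** Put $\epsilon=\epsilon_0/5$. We first bound $H$. Let $\delta=c\epsilon$ and $J=\lceil N^2\delta^{-\bar d}\rceil$. Given $Q(P,\Sigma)$, make three approximations.

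- Move the mass of $P$ by at most $2\delta$ onto $J$ points of a fixed $\delta$-net of $B(0,N\tau)$. That net needs at most $(3N^2/\delta)^m$ points.
- Round the weights to a $\delta$-net of the simplex in the norm $\|\cdot\|_1$, of size at most $(3/\delta)^J$.
- Round $\Sigma$ to a $\delta$-net of the admissible covariances in Frobenius norm, of size at most $(3m/\delta)^{m^2}$.

All the Gaussian covariances involved lie between $I/2$ and $I$. Each step therefore changes the law by at most $C\delta$ in total variation. For small $c$ the total change is at most $\epsilon/2$, so distinct $Q_a$ have distinct approximations. Hence $\log H\le(mN/\epsilon)^C$.

Let $Q=Q(P,\Sigma)$ correspond to the truth. Each $\hat Q(A)$ is an average of independent $[0,1]$-valued variables with mean $Q(A)$. By Hoeffding's inequality,
$$\max_{A\in\mathcal A}|\hat Q(A)-Q(A)|\le\epsilon$$
except with probability $2H^2e^{-2n\epsilon^2}$.

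Suppose this bound holds, and choose $a$ with $\mathrm{TV}(Q_a,Q)\le\epsilon$. The criterion defining $\hat a$ is at most $2\epsilon$ at $a$, and hence also at $\hat a$. A set in $\mathcal A$ attains $\mathrm{TV}(Q_a,Q_{\hat a})$, so this distance is at most $4\epsilon$. Thus $\mathrm{TV}(Q_{\hat a},Q)\le\epsilon_0$, and Proposition 9 and Lemma 3 apply.

For $n\ge2\epsilon^{-2}\log H$, the failure probability is at most $2e^{-n\epsilon^2}\le b_n$. For smaller $n$ we have $b_n\ge1$, provided the constant in $b_n$ is large enough. ∎

## C Proofs for Section 4

**Proof of Lemma 11.** Fix a Borel set $A$, and let $g(\theta)=\int_A\phi(x-\iota(\theta))\,dx$, where $\phi$ is the density of $\Phi_{\sigma^2I}$. The function $g$ is entire and periodic. Since $|\phi(x-iy)|=\phi(x)e^{|y|^2/2\sigma^2}$, we have $|g(\theta+is)|\le e^{B^2/2\sigma^2}$ for $s\in[-\beta,\beta]^p$. Shifting contours gives
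$$|\hat g(a)|\le\exp\big(B^2/2\sigma^2-\beta\|a\|_1\big).$$
Also $|\int g\,d(\nu_1-\nu_2)|\le2\sum_{\|a\|_1>\Lambda}|\hat g(a)|$. In this sum use $e^{-\beta\|a\|_1}\le e^{-\beta\Lambda/2}e^{-\beta\|a\|_1/2}$, and then $\sum_{j\in\mathbb Z}e^{-\beta|j|/2}\le1+4/\beta$. ∎

**Proof of Lemma 12.** We first note that a polynomial $q$ of degree at most $s$ satisfies, for $0<\alpha\le1$,
$$\max_{|z|=1}|q(z)|\le(18/\alpha)^s\max_{|\beta|\le\alpha}|q(e^{i\beta})|. \tag{C.1}$$
To see this for $s\ge1$, interpolate at $z_l=e^{il\alpha/s}$ for $0\le l\le s$. We have $|z_l-z_{l'}|\ge2\alpha|l-l'|/(\pi s)$. On the unit circle, the moduli of the Lagrange basis polynomials therefore sum to at most $(2\pi s/\alpha)^s/s!\le(18/\alpha)^s$.

For $l\ge0$ put
$$\omega_l=2^{2^l},\qquad h_l=\omega_l^{-3},\qquad\varphi_l(t)=\sum_{u=1}^lh_u\cos(\omega_ut).$$
Since $\sum_{u\ge1}1/\omega_u<1/2$, every $\varphi_l$ obeys the required bounds.

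*Step 1: polynomials in the second variable.* Let $F(t,y)$ be a trigonometric polynomial in $t$ and an algebraic polynomial in $y$, of degree at most $j$ in each. Define
$$S_l=\sup\{|F(t,\varphi_l(t)+y)|:t\in\mathbb T,\ |y|\le h_{l+1}\}.$$
For $l\ge1$ consider
$$F_l(t,\beta)=F\big(t,\varphi_{l-1}(t)+h_l\cos(\omega_lt+\beta)\big)=\sum_aq_a(\beta)e^{iat}.$$
Then $\sup|F_l|=S_{l-1}$. For $|\beta|\le h_{l+1}/h_l=\omega_l^{-3}$ we have $|F_l|\le S_l$, and hence $|q_a(\beta)|\le S_l$.

The function $F(t,\varphi_{l-1}(t)+h_l\cos\theta)$ has degree at most $2j\omega_{l-1}$ in $t$ and at most $j$ in $\theta$. So at most $5j\omega_l$ of the $q_a$ are nonzero. Moreover, $q_a$ contains only frequencies $b$ with $|a-\omega_lb|\le2j\omega_{l-1}$. These lie in an interval of length $4j/\omega_{l-1}$. By (C.1),
$$S_{l-1}\le5j\omega_l\,(18\omega_l^3)^{4j/\omega_{l-1}}\,S_l. \tag{C.2}$$

Let $l_*$ be the first index with $\omega_{l_*-1}>4j$. For $l=l_*$, each $q_a$ has at most one frequency, so $|q_a(\beta)|=|q_a(0)|$. Thus
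$$S_{l_*-1}\le5j\omega_{l_*}\max_t|F(t,\varphi_{l_*}(t))|.$$
Combine this with (C.2) for $1\le l<l_*$. We have $\omega_{l_*}\le(4j)^4$ and $l_*\le C\log(4j)$, so the factors $5j\omega_l$ have product at most $C^j$. The other factors also have product at most $C^j$, because $\sum_l\log(18\omega_l^3)/\omega_{l-1}$ converges.

This bounds $S_0$. Chebyshev's growth bound for polynomials extends the estimate from $|y|\le h_1=1/64$ to $|y|\le\pi$, at a cost of $(128\pi)^j$. So for an absolute constant $C_3\ge1$,
$$\sup_{t,\ |y|\le\pi}|F(t,y)|\le C_3^j\max_t|F(t,\varphi_{l_*}(t))|. \tag{C.3}$$

*Step 2: trigonometric polynomials.* Take $j=\lceil4e\pi C_3\rceil k$ and $\varphi=\varphi_{l_*}$. Given $g\neq0$, let $F$ be its Taylor polynomial of degree $j$ in $y$ at $0$. By Bernstein's inequality, for $|y|\le\pi$,
$$|g-F|\le\frac{(\pi k)^{j+1}}{(j+1)!}\|g\|_\infty\le(4C_3)^{-j}\|g\|_\infty.$$
Put $g_*=\max_t|g(t,\varphi(t))|$. Then (C.3) gives $\|g\|_\infty\le C_3^jg_*+\frac12\|g\|_\infty$, so $\|g\|_\infty\le C^kg_*$.

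By Bernstein's inequality again, $t\mapsto g(t,\varphi(t))$ has derivative at most $2k\|g\|_\infty$. Its modulus is therefore at least $g_*/2$ on an interval of length $1/(2kC^k)$. Integrating proves the lemma. ∎

**Proof of Proposition 13.** Let $\eta=N^{-1/4}$, and let $k$ be the largest integer with $6kC_0^k\eta\le1$. Then $c\ell\le k\le\ell$. Take $\varphi$ from Lemma 12.

*Step 1: matching frequencies.* Let $t$ be uniform on $\mathbb T$, and let $U$ be independent and uniform on $[-\eta,\eta]$. On $\mathbb T^2$ define
$$\nu_0=\operatorname{Law}(t,\varphi(t)),\qquad\nu_2=(1-\eta)\operatorname{Law}(t,\varphi(t)+U)+\eta\operatorname{Unif}(\mathbb T^2).$$
The density of $\nu_2$ relative to the uniform law lies between $\eta$ and $4/\eta$. For a real trigonometric polynomial $g$ of degree at most $k$ in each variable, Bernstein's inequality and Lemma 12 give
$$\Big|\int g\,d(\nu_2-\nu_0)\Big|\le3k\eta\|g\|_\infty\le\frac12\int|g|\,d\nu_0.$$
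By the Hahn–Banach theorem in $L^1(\nu_0)$, there is a function $h$ with $|h|\le1/2$ such that $\int gh\,d\nu_0=\int g\,d(\nu_2-\nu_0)$ for all these $g$. Taking $g=1$ shows that $\nu_1=(1+h)\nu_0$ is a probability measure. It has the same Fourier coefficients as $\nu_2$ on $[-k,k]^2$.

*Step 2: repeating the pattern.* Let $q=\lceil N^{1/3}\rceil$. The map $(\theta_1,\theta_2)\mapsto(q\theta_1,q\theta_2-\theta_1)$ is a covering of $\mathbb T^2$ of degree $q^2$. Let $\tilde\nu_i$ be the law of a uniformly chosen preimage of a draw from $\nu_i$.

The Fourier coefficient of $\tilde\nu_i$ at $a$ vanishes unless $a=(qb_1-b_2,qb_2)$ for some $b\in\mathbb Z^2$. In that case it equals the coefficient of $\nu_i$ at $b$. Hence $\tilde\nu_1$ and $\tilde\nu_2$ have equal coefficients whenever $\|a\|_1\le qk/2$.

The measures $\tilde\nu_0$ and $\tilde\nu_1$ live on the connected closed curve
$$\Theta(t)=\Big(t,\frac{t+\varphi(qt)}q\Big),\qquad t\in\mathbb R/2\pi q\mathbb Z.$$
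Their densities relative to uniform $t$ lie between $1/2$ and $3/2$. Also $1\le|\Theta'|\le2$ and $|\Theta''|\le q$.

*Step 3: embedding.* Put $\rho=C_4q$, with $C_4$ a large absolute constant, and
$$\iota(\theta)=\rho\big((2+\cos\theta_2)\cos\theta_1,\ (2+\cos\theta_2)\sin\theta_1,\ \sin\theta_2\big).$$
Its image is a torus of reach $\rho$, and $\iota/\rho$ is bi-Lipschitz with absolute constants.

We check (2.1) for the curve $\iota\circ\Theta$. Let $x,x'$ have parameters $t$ and $t+2\pi j+s$, with $j\in\mathbb Z$ and $|s|\le\pi$. Suppose that $|x-x'|<2$. The first angle shows that $|s|\le C/\rho$. The second angles differ by $2\pi j/q$ plus a term of size at most $|s|$. So $2\pi j/q$ is within $C/\rho$ of $2\pi\mathbb Z$. For large $C_4$ this forces $j\equiv0\pmod q$. Then
$$|x'-x|\ge c\rho|s|,\qquad\operatorname{dist}(x'-x,T_xM)\le C\rho qs^2,$$
where the second bound is Taylor's theorem. The constants $c,C$ here do not depend on $C_4$. So for large $C_4$ the curve is embedded and has reach at least $1$.

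The measures $\iota_*\tilde\nu_0$ and $\iota_*\tilde\nu_1$ have densities of order $N^{-2/3}$ with respect to length. The density of $\iota_*\tilde\nu_2$ with respect to area lies between $cN^{-11/12}$ and $CN^{-5/12}$. All supports lie in $B(0,3\rho)\subset B(0,N)$. For large $N$, all three measures belong to $\mathcal P$ and have densities at most $1$.

*Step 4: total variation.* Write $Q_i=\iota_*\tilde\nu_i*\Phi_{\sigma^2I}$. For $\beta\le1$, Lemma 11 applies with $B=Cq\beta$ and $\Lambda=qk/2$. Take $\beta=c\sigma^2k/q$ with $c$ small. The assumed range of $\sigma$ gives $cN^{-8/15}\le\beta\le1$. Therefore
$$\mathrm{TV}(Q_1,Q_2)\le N^2e^{-c\sigma^2k^2}\le N^{2-cK}.$$

For small $K$ we use $Q_0$ instead. Draws from $\iota_*\tilde\nu_0$ and $\iota_*\tilde\nu_2$ can be coupled to lie within $C\eta$ of each other with probability $1-\eta$. Hence
$$\mathrm{TV}(Q_0,Q_2)\le\eta+C\eta/\sigma\le N^{-1/8}.$$
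The smaller of these two bounds is at most $\frac12N^{-c(1+K)}$. Let $P_2=\iota_*\tilde\nu_2$, and let $P_1$ be the curve measure that gives the smaller bound. ∎

**Proof of Proposition 14.** Let $p=\lfloor m/3\rfloor\ge m/5$. Draw $\theta$ uniformly from $\{\pm p^{-1/2}\}^p$. Given $\theta$, let $Y_i=\theta\otimes U_i\in\mathbb R^{3p}$. The $U_i$ are independent and uniform on a fixed great circle of the unit sphere of $\mathbb R^3$ when $d=1$, and on the whole sphere when $d=2$. These distributions belong to $\mathcal P$.

Let $\bar Q_d$ be the law of the noisy sample, averaged over $\theta$, and let $\bar Q_0$ be the law of pure noise. With primes denoting independent copies,
$$1+\chi^2(\bar Q_d\|\bar Q_0)=\mathbb E_{\theta,\theta'}\Big(\mathbb E_{U,U'}e^{\langle\theta,\theta'\rangle\langle U,U'\rangle/\sigma^2}\Big)^n\le\mathbb Ee^{n\langle\theta,\theta'\rangle^2/2\sigma^4}\le\Big(1-\frac n{\sigma^4p}\Big)^{-1/2}.$$
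The first inequality holds because $\langle U,U'\rangle$ is symmetric and bounded by $1$. The second holds because $\langle\theta,\theta'\rangle$ is sub-Gaussian with variance proxy $1/p$.

For $n\le\sigma^4p/10$ we get $\mathrm{TV}(\bar Q_d,\bar Q_0)\le\frac12\sqrt{\chi^2}<1/8$. Hence $\mathrm{TV}(\bar Q_1,\bar Q_2)<1/4$, and Le Cam's lemma gives $R_n>3/8$. ∎

**Proof of Theorem 1.** Proposition 10 gives $R_n\le b_n$ and the upper bound on $n^*$, for all three tasks.

Proposition 13 and (2.2) give $R_n\ge a_n$, and hence $n^*\ge N^{c(1+K)}$. Proposition 14 and $\sigma\ge N^{-1/10}$ give $n^*\ge m/N$. A weighted geometric mean of these two bounds, with a small weight on the second, gives $n^*\ge(mN^{1+K})^c$.

Each lower bound uses finitely many manifolds. Those of different dimensions have different homotopy types, and by Lemma 3 they are at Hausdorff distance at least $\tau$. A solution of either of the other two tasks thus determines the dimension. So the lower bounds apply to those tasks as well. ∎

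## D Proofs for Section 5

**Proof of Theorem 15.** Take $\tau=1$, and put
$$p=\lfloor\ell/\log K\rfloor,\qquad R=\sigma^2p.$$
Since $K\le\ell$, we have $p\ge\ell/(2\log K)$ and $K/(2\log K)\le R\le\min(p,K)$. In particular $R^p\le N$. By taking $K\ge C$, we may assume that $R$ exceeds any given constant and that $2(p+2)\le m$.

Let $\iota$ embed $\mathbb T^{p+2}$ in $\mathbb R^{2(p+2)}$ as a product of circles. Circles $0$ and $1$ have radius $R$. Circles $2,\dots,p+1$ have radius $R/\sqrt p$.

We use the following count: $\mathbb Z^p$ has at most $(2e(x+\frac12))^p$ points with $\|a\|_1\le xp$. Indeed, the unit cubes around them lie in the $\|\cdot\|_1$-ball of radius $(x+\frac12)p$, whose volume is $(2(x+\frac12)p)^p/p!$.

*Step 1: a good lattice point.* Choose a prime $q$ between $(R/50)^p$ and $2(R/50)^p$. Then $q>Rp$. We claim that some $g=(g_1,\dots,g_{p+1})\in\{0,\dots,q-1\}^{p+1}$ has both of the following properties.

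1. For every $j\not\equiv0\pmod q$, we have $\frac{R^2}p\sum_{l\ge2}|e^{2\pi ijg_l/q}-1|^2\ge36$.
2. No $a\in\mathbb Z^{p+1}$ with $0<\|a\|_1\le Rp/2000$ satisfies $\langle a,g\rangle\equiv0\pmod q$.

Choose $g$ uniformly at random. For fixed $j\not\equiv0$, the residues $b_l\in(-q/2,q/2)$ of $jg_l$ are independent and uniform. We have $|e^{2\pi ib/q}-1|\ge4|b|/q$ in this range. So failure of property 1 at $j$ implies $\sum_{l\ge2}|b_l|\le3qp/(2R)$. By the count, this has probability at most $(11/R)^p$. Summing over $j$ gives at most $2(11/50)^p<1/2$.

Each vector $a$ in property 2 is nonzero modulo $q$, so it satisfies the congruence with probability $1/q$. The number of such vectors is at most $(R/180)^{p+1}$. This is less than $q/2$, because $R\le p\le2^p$. The claim follows.

*Step 2: the manifolds.* Let
$$H_1=\{(t,tg/q):t\in\mathbb R/2\pi q\mathbb Z\}\subset\mathbb T^{p+2}.$$
Let $H_2\supset H_1$ be the subgroup obtained by letting coordinate $1$ vary freely. Put $M_i=\iota(H_i)$. Translations of the torus act by isometries of the ambient space, so the uniform law on $M_i$ is the image of Haar measure on $H_i$.

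By this symmetry, it suffices to check (2.1) for $M_1$ at the points with parameters $0$ and $2\pi j+s$, where $|s|\le\pi$. Circle $0$ contributes at least $2R|s|/\pi$ to their distance. The small circles together move at speed at most $R$.

If $j\not\equiv0\pmod q$, property 1 shows that the distance is at least
$$\max(2R|s|/\pi,\ 6-R|s|)\ge2.$$
If $j\equiv0$, the distance to the tangent line is at most $Rs^2$, because the acceleration is at most $2R$. Then (2.1) holds since $R\ge5$. So $M_1$ is embedded and has reach at least $1$.

The same argument applies after deleting circle $1$. The surface $M_2$ is the product of the resulting curve with a circle of radius $R$, so it also has reach at least $1$. Both manifolds lie in $B(0,2R)$ and have volume at most $8\pi^2qR^2\le R^p\le N$. Their uniform laws therefore belong to $\mathcal P$.

*Step 3: total variation.* The Fourier coefficient of Haar measure on $H_i$ at $(a_0,a)$ vanishes unless that character is trivial on $H_i$, and hence on $H_1$. This requires $qa_0+\langle a,g\rangle=0$. By property 2, both measures have zero coefficients at every nonzero frequency of $\|\cdot\|_1$-norm at most $\Lambda=Rp/2000$.

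For $\beta\le1$, Lemma 11 applies with $B^2=3R^2\sinh^2\beta\le6R^2\beta^2$. Since $R^2/\sigma^2=Rp$, the total variation distance is at most
$$2(1+4/\beta)^{p+2}\exp\big(3\beta^2Rp-\beta Rp/4000\big).$$
Take $\beta=1/24000$. For large $R$ this is at most $e^{-cRp}$, and
$$Rp=\sigma^2p^2\ge\frac{K\ell}{4\log^2K}.$$
This proves the bound on total variation. The bound on the sample size follows from (2.2). ∎
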